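\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremRS}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathcal{S}}

\title{An elementary proof of Fourier uniqueness for perturbed spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos and Stoller proved that a Schwartz function on $\R^d$, $d\geq 2$, must be zero if both it and its Fourier transform vanish on super-exponentially small perturbations of the spheres of radius $\sqrt n$. We give a short, self-contained proof that needs no interpolation formula and no modular kernel. It rests on Poisson summation, the Fourier transform of a Gaussian and a maximum principle on an interval. The same proof allows perturbations that are only polynomially small, in arbitrary directions.
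\end{abstract}

\maketitle

\section{Introduction}

On which pairs of sets can a nonzero Schwartz function $f$ and its Fourier transform
\[
\mathcal F f(\xi)=\hat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\,dx
\]
vanish? Radchenko and Viazovska \cite{RV} showed that an even Schwartz function on $\R$ is determined by the numbers $f(\sqrt n)$ and $\hat f(\sqrt n)$, $n\geq0$. Their interpolation formula has since been extended in two directions. Ramos and Sousa \cite{RSousa} showed that its nodes can be moved slightly. Stoller \cite{Stoller} passed to non-radial functions on $\R^d$, with the nodes replaced by the spheres $\sqrt n\,S$, where $S=S^{d-1}$ is the unit sphere.

Ramos and Stoller combined the two directions. Their main uniqueness result is the following; here and below,
\[
\nu=\left\lfloor \frac{d+4}{8}\right\rfloor .
\]

\begin{theoremRS}[{\cite[Theorem 2]{RS}}]
There is an absolute constant $c>0$, and for each $d\geq2$ a constant $\delta_d>0$, with the following property. Let $\varepsilon_0,\hat\varepsilon_0\in\R^d$ and let $\varepsilon_n,\hat\varepsilon_n:S\to\R$, $n\geq1$, be measurable, with
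\[
|\varepsilon_0|+|\hat\varepsilon_0|\leq\delta_d,\qquad
\sup_S|\varepsilon_n|+\sup_S|\hat\varepsilon_n|\leq\delta_d\,n^{-10n-5d/2-c}.
\]
Suppose that $f\in\Ss(\R^d)$ satisfies
\[
f\big(\sqrt n\zeta+\varepsilon_n(\zeta)\zeta\big)=\hat f\big(\sqrt n\zeta+\hat\varepsilon_n(\zeta)\zeta\big)=0\qquad(n\geq\nu,\ \zeta\in S),
\]
where the condition for $n=0$ is read as $f(\varepsilon_0)=\hat f(\hat\varepsilon_0)=0$. Then $f=0$.
\end{theoremRS}

The proof in \cite{RS} uses the radial interpolation formulas of Bondarenko, Radchenko and Seip \cite{BRS} in all the dimensions $d,d+2,d+4,\dots$. Most of the work goes into estimating the basis functions, which are built from modular kernels, with explicit dependence on the dimension. In this paper we replace all of this by one inequality, which we prove directly. For $f\in\Ss(\R^d)$ and integers $n\geq0$, put
\[
s_n(f)=\sup_{\sqrt nS}|f|+\sup_{\sqrt nS}|\hat f|,\qquad
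\|f\|_*=\sup_{x\in\R^d}\frac{|\nabla f(x)|+|\nabla\hat f(x)|}{(1+|x|)^4}.
\]
Constants implied by $\lesssim$ depend only on $d$ and on the parameters shown as subscripts.

\begin{theoremA}
Let $d\geq2$. There is $A=A_d>0$ such that every $f\in\Ss(\R^d)$ satisfies
\begin{enumerate}[(i)]
\item $\displaystyle \|f\|_*\lesssim s_0(f)+|\nabla f(0)|+|\nabla\hat f(0)|+\sum_{n\geq1}n^{(d+1)/2}s_n(f)$,
\item $\displaystyle \|f\|_*\lesssim\sum_{n\geq\nu}(1+n)^As_n(f)$.
\end{enumerate}
\end{theoremA}

The mean value theorem turns part (ii) into our main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $A$ be as in Theorem A. There is $\delta=\delta(d)>0$ with the following property. Let $\sigma_n\geq0$ satisfy
\begin{equation}\label{eq:small}
\sum_{n\geq\nu}(1+n)^{A+2}\sigma_n\leq\delta .
\end{equation}
Let $f\in\Ss(\R^d)$, and suppose that for each $n\geq\nu$, every point of $\sqrt nS$ lies within distance $\sigma_n$ of a zero of $f$ and within distance $\sigma_n$ of a zero of $\hat f$. Then $f=0$.
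\end{theorem}

This contains the theorem of Ramos and Stoller in full, as we check in \S\ref{sec:perturbed}. With one additional classical input, one may take $A=(d+1)/2$; see Remark \ref{rmk:exponent}. We do not reprove the other results of \cite{RS}, namely the radial interpolation formulas and their application to Heisenberg uniqueness pairs.

Here is the idea of the proof. We may assume that $f$ is an eigenfunction of $\mathcal F$. Let $\Phi(\tau,x)$ be the solution of the free Schr\"odinger equation with initial value $\hat f$. The sum of $\Phi$ over the times $\tau+2\Z$ depends only on the values of $f$ on the spheres, while the substitution $\tau\mapsto-1/\tau$ brings each time outside $[-1,1]$ back into that interval. Iterating these two facts writes $f(x)$ as a sum over fractions $p/q\in(-1,1)$ with weights of size $q^{-d/2}$. For $d\geq5$ this sum converges absolutely. To treat all $d\geq2$ at once, we first remove from $\Phi$ its linear Taylor polynomial in $x$, which gains a factor $q^{-2}$. The Taylor coefficients are functions of $\tau$ alone, and a maximum principle controls them. This proves part (i). Poisson summation on shifted copies of the integer lattice then removes the data inside the sphere of radius $\sqrt\nu$, and gives part (ii).

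Several of these ingredients have precedents. Periodization combined with inversion, and the resulting transfer operator with its invariant density $1/(1-\tau^2)$, are the tools of Hedenmalm and Montes-Rodr\'iguez \cite{HM}. Their work was linked to radial Fourier uniqueness in $\R^4$ in \cite{BHMRV}. Our sum over fractions is a real-variable counterpart of the Poincar\'e-type series that Stoller \cite{Stoller} uses for $d\geq5$; for $d\leq4$ he appeals to \cite{BRS}. The use of Bochner's relation in \S\ref{sec:part-ii} also follows \cite{Stoller}. Comparing the derivative of a solution of a transfer equation with a test function is familiar from the Gauss--Kuzmin problem \cite{Wirsing}. The final absorption of the perturbation is the same principle as in \cite{RSousa,RS}.

There are other approaches to the unperturbed formulas, through group cohomology \cite{GV} and, in dimensions $3$ and $4$, through Maass--Poincar\'e series \cite{RSun}. Purely analytic uniqueness theorems are known on the line \cite{KNS}, for sufficiently dense discrete subsets of $\R^d$ \cite{Adve}, and for perturbed lattice crosses \cite{RR}. We use none of the results of these papers.

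\section{Proof of Theorem A}\label{sec:A}

Throughout, $k=d/2\geq1$ and $d\zeta$ is surface measure on $S$. For real $u\neq0$ we set $(u/i)^\kappa=|u|^\kappa e^{-\pi i\kappa\sgn(u)/2}$.

\subsection{Set up}\label{sec:setup}

We begin with two reductions for part (i). The $2d+2$ functionals $f(0)$, $\hat f(0)$, $\partial_lf(0)$, $\partial_l\hat f(0)$ are linearly independent on $\Ss(\R^d)$, so we can fix Schwartz functions dual to them. After subtracting from $f$ the corresponding linear combination, we may assume that all of them vanish on $f$. This changes each side of (i) by at most a constant times the first three terms on the right.

Next, write $f=\sum_{\lambda^4=1}f_\lambda$, where $f_\lambda=\frac14\sum_{l=0}^3\lambda^{-l}\mathcal F^lf$. Since $\mathcal F^2f(x)=f(-x)$, each $f_\lambda$ vanishes at $0$ along with its gradient, and $s_n(f_\lambda)\leq s_n(f)$. It is therefore enough to assume
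\begin{equation}\label{eq:normal}
\hat f=\lambda f,\qquad f(0)=0,\qquad\nabla f(0)=0,
\end{equation}
and to prove that
\begin{equation}\label{eq:goal}
|\nabla f(x)|\lesssim B(1+|x|)^4,\qquad\text{where}\quad B=\sum_{n\geq1}n^{k+1/2}s_n(f).
\end{equation}
Define
\[
\Phi(\tau,x)=\int_{\R^d}f(\xi)e^{\pi i\tau|\xi|^2-2\pi ix\cdot\xi}\,d\xi,\qquad(\tau,x)\in\R\times\R^d.
\]
This function is smooth, each of its derivatives is bounded, and $\Phi(0,x)=\lambda f(x)$.

\begin{lemma}\label{lem:identities}
Assume \eqref{eq:normal}. For real $u\neq0$ and real $\tau$, we have
\begin{align}
\Phi(-1/u,x)&=\lambda(u/i)^ke^{\pi iu|x|^2}\Phi(u,ux),\label{eq:inversion}\\
P(\tau,x):=\sum_{j\in\Z}\Phi(\tau+2j,x)&=\frac12\sum_{n\geq1}n^{k-1}e^{\pi in\tau}\int_Sf(\sqrt n\zeta)e^{-2\pi i\sqrt n\,x\cdot\zeta}\,d\zeta.\label{eq:period}
\end{align}
Both series may be differentiated term by term. In particular, $P$, $\nabla_xP$, $\nabla_x^2P$, $\partial_\tau P$ and $\partial_\tau\nabla_xP$ are all $\lesssim B$ in absolute value.
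\end{lemma}

\begin{proof}
Parseval's identity and the formula for the Fourier transform of a Gaussian give
\[
\Phi(-1/u,x)=(u/i)^k\int_{\R^d}\hat f(\xi)e^{\pi iu|\xi-x|^2}\,d\xi,
\]
first for $u$ in the upper half-plane and then, by dominated convergence, for real $u\neq0$. This is \eqref{eq:inversion}. Since $\Phi(0,0)=0$, it follows that $\Phi(y,x)$ and all its derivatives are $O(|y|^{-k-1})$ as $|y|\to\infty$, locally uniformly in $x$.

In polar coordinates, $\Phi(\tau,x)=\int_\R g(t)e^{\pi i\tau t}\,dt$, where $g(t)=0$ for $t\leq0$ and
\[
g(t)=\frac12t^{k-1}\int_Sf(\sqrt t\zeta)e^{-2\pi i\sqrt t\,x\cdot\zeta}\,d\zeta\qquad(t>0).
\]
The function $g$ decays rapidly, and it is continuous because $k\geq1$ and $f(0)=0$. Poisson summation for $g(t)e^{\pi i\tau t}$ now gives \eqref{eq:period}. The decay of $\Phi$ and of $f$ justifies termwise differentiation. On the right, each $\tau$-derivative costs a factor $O(n)$ and each $x$-derivative a factor $O(\sqrt n)$, which gives the last claim.
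\end{proof}

\subsection{A maximum principle}\label{sec:max}

The next lemma will be applied to the Taylor coefficients of $\Phi$ at $x=0$. It uses the functions
\[
W(u)=\frac{u}{1-u^2},\qquad w(u)=W'(u)=\frac{1+u^2}{(1-u^2)^2},\qquad\rho(y)=\frac{2|y|}{(y^2-1)^2},
\]
for $|u|<1<|y|$. For $|\tau|<1$ we have
\begin{equation}\label{eq:telescope}
\sum_{j\neq0}\frac1{(\tau+2j)^2-1}=\frac1{1-\tau^2},\qquad\sum_{j\neq0}\rho(\tau+2j)=w(\tau).
\end{equation}
Indeed, both sums telescope, because $2/(y^2-1)=(|y|-1)^{-1}-(|y|+1)^{-1}$ and $2\rho(y)=(|y|-1)^{-2}-(|y|+1)^{-2}$. Moreover,
\begin{equation}\label{eq:rho}
\rho(-1/u)=\frac{2|u|^3}{(1-u^2)^2}=|u|^3w(u)+u^2W(|u|).
\end{equation}

\begin{lemma}\label{lem:max}
Let $\kappa\geq1$, $|\mu|=1$ and $b\geq0$. Let $\varphi\in C^1(\R)$ satisfy $\varphi(0)=0$ and
\begin{equation}\label{eq:scalar}
\varphi(-1/u)=\mu(u/i)^\kappa\varphi(u)\qquad(u\neq0).
\end{equation}
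Suppose that $\big|\sum_j\varphi(2j)\big|\leq b$ and that $\big|\sum_j\varphi'(\tau+2j)\big|\leq b$ for $|\tau|<1$. Then
\[
|\varphi(u)|\lesssim_\kappa b\,W(|u|)\qquad(|u|<1).
\]
\end{lemma}

\begin{proof}
The two series converge absolutely by \eqref{eq:scalar}. Below, $y$ and $u$ are always related by $y=-1/u$, with $|u|<1<|y|$.

\emph{The case $\kappa>1$.} Let $M$ be the maximum of $|\varphi'|/w$ on $(-1,1)$. It is attained, because $w\to\infty$ at $\pm1$. Since $\varphi(0)=0$, we have $|\varphi(u)|\leq MW(|u|)$, so it suffices to bound $M$. Differentiating \eqref{eq:scalar} gives
\[
|\varphi'(y)|\leq|u|^{\kappa+2}|\varphi'(u)|+\kappa|u|^{\kappa+1}|\varphi(u)|\leq M\rho(y)\chi(|u|),
\]
where $\chi(v)=v^{\kappa-1}\big(1+\frac{\kappa-1}2(1-v^2)\big)$. We have $\chi(1)=1$ and $\chi'(v)=\frac12(\kappa^2-1)v^{\kappa-2}(1-v^2)>0$ on $(0,1)$. For every $\tau\in(-1,1)$, one of the points $y=\tau+2j$ has $2\leq|y|\leq3$. Hence, by \eqref{eq:telescope},
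\[
|\varphi'(\tau)|\leq b+\sum_{j\neq0}|\varphi'(\tau+2j)|\leq b+Mw(\tau)-c_\kappa M,\qquad c_\kappa=\big(1-\chi(\tfrac12)\big)\rho(3)>0.
\]
At a point where $|\varphi'|=Mw$, this says that $M\leq b/c_\kappa$.

\emph{The case $\kappa=1$.} Now $\chi\equiv1$, and the gain must come from the hypothesis on $\sum_j\varphi(2j)$. Let $\varphi_+$ and $\varphi_-$ be the even and odd parts of $\varphi$. They vanish at $0$ and satisfy
\[
\varphi_\pm(y)=\mu(u/i)\varphi_\mp(u),\qquad\Big|\sum_j\varphi_\pm'(\tau+2j)\Big|\leq b\quad(|\tau|<1).
\]
Let $M$ be the larger of the maxima of $|\varphi_\pm'|/w$ on $(-1,1)$. Then $|\varphi_\pm(u)|\leq MW(|u|)$, and by \eqref{eq:rho},
\begin{equation}\label{eq:pm}
|\varphi_\pm'(y)|\leq|u|^3|\varphi_\mp'(u)|+u^2|\varphi_\mp(u)|\leq M\rho(y).
\end{equation}
We may assume that $\gamma:=(M-15b)/12$ is positive. Since $\sum_j\varphi(2j)=2\sum_{j\geq1}\varphi_+(2j)$ and $|\varphi_+(2j)|\leq M/(4j^2-1)$, we get
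\[
|\varphi_-(\tfrac12)|=2|\varphi_+(2)|\leq b+2\sum_{j\geq2}\frac M{4j^2-1}=b+\frac M3.
\]
As $W(\frac12)=\frac23$, integrating $|\varphi_-'|\leq Mw$ from $\frac12$ yields
\[
|\varphi_-(u)|\leq MW(|u|)-(M/3-b)\qquad(\tfrac12\leq|u|<1).
\]
This improves the bound \eqref{eq:pm} for $\varphi_+'(y)$ by at least $(M/3-b)/4$ when $1<|y|\leq2$. For every $\tau\in(-1,1)$, one of the points $\tau+2j$ lies in this range. So \eqref{eq:telescope} gives
\[
|\varphi_+'(\tau)|\leq b+Mw(\tau)-\tfrac14(M/3-b)=Mw(\tau)-\gamma.
\]
This in turn improves the bound \eqref{eq:pm} for $\varphi_-'(y)$ by at least $\gamma/8$ when $1<|y|\leq2$, so
\[
|\varphi_-'(\tau)|\leq b+Mw(\tau)-\gamma/8.
\]
One of $|\varphi_+'|$ and $|\varphi_-'|$ equals $Mw$ at some point. It must be the second, and then $\gamma\leq8b$. Thus $M\leq111\,b$.
\end{proof}

\subsection{Proof of part (i)}\label{sec:part-i}

We assume \eqref{eq:normal} and prove \eqref{eq:goal}. Write
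\[
\Phi=T+E,\qquad T(\tau,x)=\Phi(\tau,0)+x\cdot\nabla_x\Phi(\tau,0).
\]
Then $E(0,x)=\lambda f(x)$, and $|E(\tau,x)|\leq C_f|x|^2$ for some constant $C_f$ depending on $f$.

By \eqref{eq:inversion}, the function $\Phi(\cdot,0)$ satisfies \eqref{eq:scalar} with $(\kappa,\mu)=(k,\lambda)$, and each $\partial_{x_l}\Phi(\cdot,0)$ satisfies it with $(\kappa,\mu)=(k+1,i\lambda)$. In other words, $T(-1/u,x)=\lambda(u/i)^kT(u,ux)$. These functions vanish at $\tau=0$, so Lemmas \ref{lem:identities} and \ref{lem:max} give
\begin{equation}\label{eq:T}
|\Phi(u,0)|+|\nabla_x\Phi(u,0)|\lesssim\frac B{1-u^2}\qquad(|u|<1).
\end{equation}

We now derive an equation for $E$. Subtracting the transformation law of $T$ from \eqref{eq:inversion}, we find
\[
E(-1/u,x)=\lambda(u/i)^k\Big(e^{\pi iu|x|^2}E(u,ux)+\big(e^{\pi iu|x|^2}-1\big)T(u,ux)\Big).
\]
For $|\tau|<1$ and $j\neq0$, put $u_j=-1/(\tau+2j)\in(-1,1)$. Isolating the term $j=0$ in $\sum_jE(\tau+2j,x)$, we obtain
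\begin{equation}\label{eq:recursion}
E(\tau,x)=Q(\tau,x)-\lambda\sum_{j\neq0}(u_j/i)^ke^{\pi iu_j|x|^2}E(u_j,u_jx),
\end{equation}
where
\[
Q(\tau,x)=P(\tau,x)-P(\tau,0)-x\cdot\nabla_xP(\tau,0)-\lambda\sum_{j\neq0}(u_j/i)^k\big(e^{\pi iu_j|x|^2}-1\big)T(u_j,u_jx).
\]
The terms involving $P$ together have $x$-gradient $\lesssim B|x|$, by Lemma \ref{lem:identities}. By \eqref{eq:T} and $k\geq1$, the $j$-th term of the last sum has $x$-gradient
\[
\lesssim B|x|(1+|x|)\frac{u_j^2}{1-u_j^2}=\frac{B|x|(1+|x|)}{(\tau+2j)^2-1}.
\]
Using \eqref{eq:telescope} and $Q(\tau,0)=0$, we conclude that
\begin{equation}\label{eq:Q}
|\nabla_xQ(\tau,x)|\lesssim\frac{B|x|(1+|x|)}{1-\tau^2},\qquad|Q(\tau,x)|\lesssim\frac{B|x|^2(1+|x|)}{1-\tau^2}.
\end{equation}

It remains to iterate \eqref{eq:recursion}, starting from $\tau_0=0$. A word $(j_1,\dots,j_L)$ of nonzero integers, $L\geq0$, determines rational points $\tau_l=-1/(\tau_{l-1}+2j_l)\in(-1,1)$. Write $\tau_l=p_l/q_l$ in lowest terms, with $q_l\geq1$. Then
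\[
q_l=|p_{l-1}+2j_lq_{l-1}|>q_{l-1},\qquad|\tau_l|=q_{l-1}/q_l,
\]
so $q_L>L$ and $\tau_1\cdots\tau_L=\pm1/q_L$. For $l\geq1$, the point $\tau_l$ is nonzero and determines both $j_l$ and $\tau_{l-1}$. Hence different words have different endpoints $\tau_L$.

Let $\mathcal R_L$ be the set of endpoints of words of length $L$, and let $\mathcal R$ be the disjoint union of these sets. For $r=p/q=\tau_L\in\mathcal R_L$, put
\[
c_r=\prod_{l=1}^L\big(-\lambda(\tau_l/i)^k\big),\qquad t_r=\prod_{l=1}^L\tau_l,\qquad\theta_r=\sum_{l=1}^L\frac{\tau_l}{q_{l-1}^2}.
\]
Then $|c_r|=q^{-k}$, $|t_r|=1/q$ and $|\theta_r|\leq\pi^2/6$. Applying \eqref{eq:recursion} $L$ times gives
\[
\lambda f(x)=\sum_{l<L}\sum_{r\in\mathcal R_l}c_re^{\pi i\theta_r|x|^2}Q(r,t_rx)+\sum_{r\in\mathcal R_L}c_re^{\pi i\theta_r|x|^2}E(r,t_rx).
\]
There are fewer than $2q$ fractions in $(-1,1)$ with denominator $q$. The last sum is therefore at most $2C_f|x|^2\sum_{q>L}q^{-k-1}$ in absolute value, and it tends to $0$. Thus
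\begin{equation}\label{eq:series}
\lambda f(x)=\sum_{r\in\mathcal R}c_re^{\pi i\theta_r|x|^2}Q(r,t_rx).
\end{equation}
By \eqref{eq:Q}, the term with $r=p/q$ and its gradient are both
\[
\lesssim B(1+|x|)^4\frac{q^{-k-2}}{1-r^2}\leq\frac{B(1+|x|)^4}{q^2(q-|p|)}.
\]
Finally,
\[
\sum_{q\geq1}\sum_{|p|<q}\frac1{q^2(q-|p|)}\leq2\sum_{q\geq1}\frac{1+\log q}{q^2}<\infty.
\]
So \eqref{eq:series} may be differentiated term by term, and \eqref{eq:goal} follows. \qed

\subsection{Proof of part (ii)}\label{sec:part-ii}

We have to bound the terms of (i) that do not appear in (ii). For radial functions, this is done by Poisson summation. We write $h(r)$ for the value of a radial function $h$ at radius $r$.

\begin{lemma}\label{lem:poisson}
Let $N\geq1$ and $D\geq8N-4$ be integers. Let $h$ be a radial function on $\R^D$ such that $h$ and $\hat h$ are continuous and decay rapidly. Then, for all integers $0\leq a<N$,
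\[
|h(\sqrt a)|\lesssim_D\sum_{n\geq N}n^{D/2}\big(|h(\sqrt n)|+|\hat h(\sqrt n)|\big).
\]
\end{lemma}

\begin{proof}
Since $4a+4N\leq D$, there are vectors $v,v'\in\{0,\frac12\}^D$ with disjoint supports of sizes $4a$ and $4N$, respectively. Poisson summation gives
\[
\sum_{x\in\Z^D+v}e^{2\pi iv'\cdot x}h(x)=\sum_{\xi\in\Z^D}e^{2\pi iv\cdot\xi}\,\hat h(\xi-v').
\]
On the right, $|\xi-v'|^2$ is an integer $\geq N$. On the left, $|x|^2$ is an integer $\geq a$; it equals $a$ at exactly $16^a$ points, and $v'\cdot x=0$ at each of them. Hence
\begin{equation}\label{eq:poisson}
16^ah(\sqrt a)+\sum_{n>a}\alpha_nh(\sqrt n)=\sum_{n\geq N}\beta_n\hat h(\sqrt n),
\end{equation}
where $|\alpha_n|+|\beta_n|\lesssim_Dn^{D/2}$ by counting lattice points in a ball. The lemma follows by downward induction on $a$.
\end{proof}

Now let $f\in\Ss(\R^d)$ be arbitrary. For a nonzero real harmonic polynomial $H$, homogeneous of degree $m$, set
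\[
h_f(r)=r^{-m}\int_Sf(r\zeta)H(\zeta)\,d\zeta.
\]
This function decays rapidly. It extends continuously to $r=0$ by Taylor's formula, since $H$ is orthogonal on $S$ to all polynomials of degree less than $m$.

Bochner's relation \cite[Ch.~IV, Theorem 3.10]{SW} states that if $h(|x|)H(x)\in L^1\cap L^2(\R^d)$, then its Fourier transform is $i^{-m}\tilde h(|\xi|)H(\xi)$, where $\tilde h$ is the Fourier transform of $h$ viewed as a radial function on $\R^{d+2m}$. In particular, $\mathcal F$ commutes with the orthogonal projection onto the functions of this form. That projection sends $f$ to a fixed multiple of $h_f(|x|)H(x)$. So the Fourier transform of $h_f$ on $\R^{d+2m}$ is $i^mh_{\hat f}$.

Put $N=\max(\nu,1)$. Then $D=d+2m$ satisfies $D\geq8N-4$ whenever $d\geq4$ or $m\geq1$. In these cases, Lemma \ref{lem:poisson} applied to $h_f$ and $h_{\hat f}$ gives
\begin{equation}\label{eq:moments}
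|h_f(\sqrt a)|+|h_{\hat f}(\sqrt a)|\lesssim_H\sum_{n\geq N}n^{(d+m)/2}s_n(f)\qquad(0\leq a<N).
\end{equation}
Take $a=0$. The choices $H(x)=x_l$ bound $\nabla f(0)$ and $\nabla\hat f(0)$. The choice $H=1$ bounds $s_0(f)$ if $d\geq4$; if $d\leq3$, then $\nu=0$ and $s_0(f)$ already appears in (ii). Part (i) therefore gives
\begin{equation}\label{eq:almost}
\|f\|_*\lesssim\sum_{1\leq a<N}s_a(f)+\sum_{n\geq\nu}(1+n)^{(d+1)/2}s_n(f).
\end{equation}
If $d\leq11$, then $N=1$ and the proof is complete.

For larger $d$, choose real homogeneous harmonic polynomials $H_1,H_2,\dots$ whose restrictions to $S$ span a dense subspace of $C(S)$. For each $\eta>0$ there is an integer $L$ such that all Lipschitz functions $g$ on $S$ satisfy
\begin{equation}\label{eq:compact}
\sup_S|g|\leq\eta\Lip(g)+L\sum_{l\leq L}\Big|\int_SgH_l\,d\zeta\Big|.
\end{equation}
Otherwise there would be functions $g_L$ with $\sup|g_L|=1$, $\Lip(g_L)\leq1/\eta$ and $|\int_S g_LH_l\,d\zeta|\leq1/L$ for $l\leq L$. By the Arzel\`a--Ascoli theorem, a subsequence would converge uniformly to a nonzero function orthogonal to every $H_l$, which is impossible.

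Apply \eqref{eq:compact} to $f(\sqrt a\,\cdot)$ and $\hat f(\sqrt a\,\cdot)$ for $1\leq a<N$. Their Lipschitz constants on $S$ are $\lesssim\|f\|_*$. Let $m_0\geq1$ bound the degrees of $H_1,\dots,H_L$. Then \eqref{eq:moments} gives
\[
\sum_{1\leq a<N}s_a(f)\leq C_d\,\eta\|f\|_*+C_{d,\eta}\sum_{n\geq N}n^{(d+m_0)/2}s_n(f).
\]
We insert this in \eqref{eq:almost} and take $\eta$ small in terms of $d$. Since $\|f\|_*<\infty$, the first term can be absorbed, and (ii) follows with $A=(d+m_0)/2$. \qed

\begin{remark}\label{rmk:exponent}
The value of $A$ does not matter for the theorem of Ramos and Stoller, but one can always take $A=(d+1)/2$. Only the use of \eqref{eq:moments} with $d\geq12$, $m\geq1$ and $1\leq a<N$ needs to be improved. In terms of Jacobi's theta functions, the two sides of \eqref{eq:poisson} carry the Fourier coefficients of
\[
\Theta_2^{4a}\Theta_4^{4N}\Theta_3^{D-4a-4N}\quad\text{and}\quad\Theta_2^{4N}\Theta_4^{4a}\Theta_3^{D-4a-4N}.
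\]
In this range all exponents are positive, so both products are cusp forms of weight $D/2$ for $\Gamma(2)$, with a multiplier system. Hecke's bound for the coefficients of a cusp form gives $|\alpha_n|+|\beta_n|\lesssim_D n^{D/4}$. The downward induction then yields \eqref{eq:moments} with exponent $d/4$ in place of $(d+m)/2$.
\end{remark}

\section{Fourier uniqueness with perturbed spheres}\label{sec:perturbed}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta\leq1$, so that $\sigma_n\leq1$. Let $n\geq\nu$ and $x\in\sqrt nS$. There is a zero of $f$ within distance $\sigma_n$ of $x$, and the segment joining the two points lies in the ball of radius $\sqrt n+1$. Hence $|f(x)|\leq\sigma_n(2+\sqrt n)^4\|f\|_*$. The same bound holds for $\hat f$, so
\[
s_n(f)\lesssim(1+n)^2\sigma_n\|f\|_*.
\]
Part (ii) of Theorem A and \eqref{eq:small} now give $\|f\|_*\leq C_d\,\delta\|f\|_*$. If $C_d\,\delta<1$, then $\|f\|_*=0$. So $f$ is a constant Schwartz function, that is, $f=0$.
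\end{proof}

\begin{proof}[Proof of the theorem of Ramos and Stoller]
Let $c>0$ be arbitrary. The hypotheses imply those of Theorem \ref{thm:main} with $\sigma_0=\delta_d$ and $\sigma_n=\delta_d\,n^{-10n}$ for $n\geq1$. The series $\sum_{n\geq1}(1+n)^{A+2}n^{-10n}$ converges, so \eqref{eq:small} holds once $\delta_d$ is small enough in terms of $d$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} asks for no measurability, and the zeros may be discrete. By Remark \ref{rmk:exponent}, we can take $\sigma_n=\delta'(1+n)^{-(d+8)/2}$ with $\delta'=\delta'(d)$ small. A $\sigma_n$-net on each sphere then gives a discrete uniqueness set with $O(n^{(d-1)(d+9)/2})$ points on $\sqrt nS$, $n\geq1$. The corresponding count in \cite[Corollary 4.1]{RS} is $O(n^{\alpha_dn+\beta_d})$. Polynomial counts were first obtained by Viazovska \cite{Viazovska}, using spherical designs.
\end{remark}

\end{document}
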